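\documentclass[12pt]{article}
\usepackage[textwidth=6.25in]{geometry}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage{titlesec}
\titleformat{\section}[hang]{\centering\bfseries\large}{\thesection.}{0.4em}{}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ee}{\varepsilon}
\newcommand{\pb}{\overline{p}}
\newcommand{\probit}{p_{\rm probit}}
\newcommand{\plog}{p_{\rm log}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
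\newtheorem{example}[theorem]{Example}

\title{\Large The Average Probability and the Average Log-Odds\\ Need Extremizing More Often Than Not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Averages of probability forecasts are routinely extremized, that is, pushed away from $1/2$. Satop\"a\"a, Pemantle, and Ungar justified this in their Gaussian partial information model: if the forecasters hold unequal amounts of information and the prior is $1/2$, an oracle is more likely than not to extremize the average probit score. The averages in common use, however, are those of the probabilities and of the log-odds, which are nonlinear in the underlying information. This paper proves the same conclusion for both, with arbitrary weights, for every information structure in which the forecasts are not all identical. The oracle may be replaced by the best aggregator that sees only the forecasts. For the average probability, the median, and trimmed means, the result holds under every prior. Under the prior $1/2$ we also bound the probability of extremizing from below, and the bound is sharp for equally informed forecasters. A non-strict version for the average probability holds without Gaussian assumptions.
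\end{abstract}

\section{INTRODUCTION AND OVERVIEW}

\subsection{The Extremizing Problem}
Suppose that $N$ forecasters report probabilities $p_1,\dots,p_N$ for an event $A$. Given positive weights $w_i$ that sum to one and an increasing link function $\phi$, the reports can be combined into the averaging aggregator
\begin{align}
\phi^{-1}\left\{\sum_{i=1}^N w_i\,\phi(p_i)\right\}. \label{average}
\end{align}
The identity, the log-odds, and the probit link $\Phi^{-1}$ give the aggregators $\pb$, $\plog$, and $\probit$, respectively. On real data the first two are often improved by moving them away from $1/2$ \citep{ranjan,baron,logit}.

Whether such a move helps on a particular occasion depends on where the aggregate $q$ lies relative to $p^*$, the conditional probability of $A$ given the group's information. Conditionally on that information, the expected Brier score of $q$ is $(q-p^*)^2+p^*(1-p^*)$. A small step away from a pivot $q_0$ therefore improves $q$ exactly on the event
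\begin{align*}
\Ext(q;q_0):=\{(q-q_0)(p^*-q)>0\}.
\end{align*}
We write $\Ext(q):=\Ext(q;1/2)$ and say that $p^*$ \emph{extremizes} $q$ on this event. The problem is to decide whether $\P\{\Ext(q)\}>1/2$.

\citet[Proposition 4.2]{spu} answer this in their Gaussian model when $q$ is the equally weighted $\probit$, the benchmark $p^*$ is an oracle, $\P(A)=1/2$, and the forecasters do not all hold the same amount of information. Their argument rests on the fact that $\Phi^{-1}(p^*)/\Phi^{-1}(\probit)$ is a ratio of centered Gaussian variables and hence is Cauchy. It does not apply to $\pb$ or $\plog$, whose probit scores are not Gaussian.

\subsection{Main Result}
The following theorem settles the problem in that model for all three aggregators. The model and its two benchmarks are recalled in Section~\ref{model}.

\begin{theorem}\label{main}
In the Gaussian partial information model, let $p^*$ be either the oracular or the revealed aggregator, and suppose that the forecasts are not all almost surely equal. If $\P(A)=1/2$, then for all positive weights
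\begin{align*}
\P\{\Ext(\pb)\}>\frac12,\qquad \P\{\Ext(\plog)\}>\frac12,\qquad \P\{\Ext(\probit)\}>\frac12 .
\end{align*}
The first and third inequalities hold for every prior $\P(A)\in(0,1)$.
\end{theorem}

The hypothesis on the forecasts is necessary, because identical forecasts give $q=p^*$. The theorem follows from Propositions~\ref{regularThm} and~\ref{logThm}. Proposition~\ref{sharpThm} quantifies the margin over $1/2$ and shows that no larger constant works for all information structures and weights.

\subsection{Organization of the Paper}
Section~\ref{prior} reviews earlier results and credits the tools that we use. Section~\ref{sec:model} gives two cautionary examples and sets up the model. Section~\ref{extremizing} states the results for the Gaussian model, and Section~\ref{beyond} treats non-Gaussian information. Section~\ref{discussion} lists what remains open. The Appendix contains the proofs.

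\section{PRIOR WORK ON EXTREMIZING}\label{prior}

\subsection{Under-Confidence of Averages}
\citet{ranjan} prove that a nontrivial weighted average of calibrated probability forecasts is uncalibrated and under-confident. \citet{su} extend this to real-valued forecasts, and \citet{central} studies the inefficiency of other measures of central tendency. \citet{neyman} show that extremizing by a constant factor improves worst-case guarantees on the squared error when the signals are substitutes. None of these results bounds how often extremizing is the right move. Example~\ref{exCal} shows that calibration alone gives no such bound.

\subsection{Bayesian Aggregators}
Besides the result quoted above, \citet[Proposition 5.1]{spu} show that the revealed aggregator extremizes $\probit$ when the information structure is compound symmetric. \citet{ernst} compute a Bayesian aggregator for two forecasters with unknown overlap. The work closest to ours on $\pb$ is that of \citet{lichtendahl}. They find that Bayesian aggregators, including Gaussian ones, extremize $\pb$ for some reports and anti-extremize it for others, and they observe in examples that extremizing tends to prevail. Like \citet{su}, they use the prior as the pivot. We know of no earlier lower bound on $\P\{\Ext(\pb)\}$ or $\P\{\Ext(\plog)\}$ for general information structures.

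\subsection{Gaussian Inequalities}
Proposition~\ref{regularThm} uses the interpolation method behind the correlation inequalities of \citet{pitt} and \citet{joagdev}. Proposition~\ref{sharpThm} combines it with the Borsuk--Ulam and Crofton argument for the size of the zero set of an odd map, for which see \citet{akopyan}. Proposition~\ref{logThm} uses the inequality of \citet{ehrhard} in the way that \citet{kwapien} did to compare the median and the mean of a convex function; see also \citet{valettas}.

\section{THE GAUSSIAN PARTIAL INFORMATION MODEL}\label{sec:model}

\subsection{Model and Benchmarks}\label{model}
The model is that of \citet{spu}, who analyze the centered case $t=0$.

\begin{quote}
{\bf The Gaussian Model.} Let $\{X_B\}$ be Gaussian white noise on $S=[0,1]$, so that $\Cov(X_B,X_{B'})=|B\cap B'|$. Fix $t\in\R$ and let $A=\{X_S>t\}$. Forecaster $i$ observes $X_i:=X_{B_i}$ for a Borel set $B_i\subseteq S$ and reports $p_i=\P(A\mid X_i)$. Write $\delta_i=|B_i|$ and $\rho_{ij}=|B_i\cap B_j|$.
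\end{quote}

Both benchmarks have the form $p^*=\P(A\mid X^*)$. The \emph{oracular} aggregator uses $X^*=X_{B_1\cup\dots\cup B_N}$. The \emph{revealed} aggregator $\P(A\mid p_1,\dots,p_N)$ uses $X^*=\E(X_S\mid X_1,\dots,X_N)$. Let $\delta^*=\Var X^*$. We assume throughout that $\delta^*<1$, so that $p^*$ has a finite probit score. With $c_i=(1-\delta_i)^{-1/2}$ and $c=(1-\delta^*)^{-1/2}$, the probit scores are
\begin{align*}
Z_i:=\Phi^{-1}(p_i)=c_i(X_i-t),\qquad Z:=\Phi^{-1}(p^*)=c(X^*-t).
\end{align*}
For either benchmark $\Cov(X_i,X^*)=\delta_i$, and so $\Var(X^*-X_i)=\delta^*-\delta_i$. Thus $\delta_i\le\delta^*$, with equality exactly when $p_i=p^*$. Call the information structure \emph{nontrivial} if the forecasts are not all almost surely equal. In a nontrivial structure some $\delta_i$ is positive and some $\delta_j$ is less than $\delta^*$.

\subsection{Motivating Examples}
Theorem~\ref{main} depends both on the model and on the links, as the next two examples show.

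\begin{example}\label{exCal}
Let $p_1$ be $2/3$ or $1/3$ with equal probability, and fix $0<\ee<1/3$. Given $p_1=2/3$, let $p_2=1$ with probability $\ee$ and $p_2=(2/3-\ee)/(1-\ee)$ otherwise. Define $p_2$ symmetrically when $p_1=1/3$, and let $\P(A\mid p_1,p_2)=p_2$. Both forecasts are calibrated. Yet $p^*=p_2$ extremizes an average of the two only when $p_2\in\{0,1\}$, which has probability $\ee$.
\end{example}

\begin{example}\label{exLink}
In the centered Gaussian model, take $N$ disjoint subintervals of $[0,1/2]$ of length $\ee$, and let $B_i$ be $[0,1/2]$ with the $i$th of them removed. Use the oracular benchmark and the link $\phi(p)=\sinh\{k\Phi^{-1}(p)\}$. As $k\to\infty$, the aggregator (\ref{average}) converges almost surely to the forecast farthest from $1/2$. As $\ee\to0$, the variables $(Z_i-Z)/\sqrt{2\ee}$ converge in law to independent standard normals that are independent of $Z$. In this limit the oracle extremizes only if all $N$ of them have the sign opposite to that of $Z$. The probability of extremizing can therefore be made arbitrarily close to $2^{-N}$.
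\end{example}

\subsection{Preliminary Observations}\label{prelim}
Two forecasters cannot share more information than either one holds, so $\rho_{ij}\le\delta_i$. Hence, for all $i$ and $j$,
\begin{align}
\Cov(Z_i,Z-Z_j)=c_i(c\delta_i-c_j\rho_{ij})\ \ge\ c_i\delta_i(c-c_j)\ \ge\ 0, \label{key}
\end{align}
and the covariance is positive if $\delta_i>0$ and $\delta_j<\delta^*$. In words, each forecast is nonnegatively correlated with the correction needed by every forecast.

This already handles the centered probit average. Define
\begin{align}
U=\sum_i w_iZ_i,\qquad D=Z-U,\qquad r=\Corr(U,D). \label{UD}
\end{align}
Summing (\ref{key}) shows that $r>0$ in every nontrivial structure. For $t=0$, Sheppard's formula for Gaussian quadrant probabilities then gives
\begin{align}
\P\{\Ext(\probit)\}=\P(UD>0)=\frac12+\frac{\arcsin r}{\pi}>\frac12. \label{sheppard}
\end{align}

\section{PROBABILITY EXTREMIZING}\label{extremizing}

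\subsection{The Average Probability under a General Prior}
Write an aggregator on the probit scale as $q=\Phi\{M(Z_1,\dots,Z_N)\}$, and let $\one$ denote the vector of ones. Call the aggregator \emph{regular} if
\begin{enumerate}[(i)]
\item $M(-x)=-M(x)$, and $M(a\one)=a$ for all $a\in\R$;
\item $M$ is nondecreasing in each coordinate;
\item $0<M(x+a\one)-M(x)\le a$ for all $x\in\R^N$ and $a>0$.
\end{enumerate}
Condition (iii) says that the aggregator does not amplify a shift common to all forecasts. Clearly $\probit$ is regular, and Lemma~\ref{shift} shows that $\pb$ is too. Applying that lemma to the central order statistics shows that the median and the symmetrically trimmed means of $p_1,\dots,p_N$ are regular as well.

\begin{proposition}\label{regularThm}
Let $t\in\R$, let the information structure be nontrivial, and let $q$ be regular. Suppose that $M$ is strictly increasing in each coordinate, or else that $0<\delta_i<\delta^*$ for all $i$. Then $\P\{\Ext(q;q_0)\}>1/2$ for every pivot $q_0$ in the closed interval between $1/2$ and the median of the distribution of $q$.
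\end{proposition}

The first alternative covers $\pb$ and $\probit$. The second covers the median forecast and the trimmed means, for which it rules out ties with the pivot or with $p^*$.

If $M(x+a\one)=M(x)+a$ for all $x$ and $a$, the prior $\P(A)=\Phi(-t)$ is also an admissible pivot. Indeed, for $t<0$ each $Z_i$ exceeds its centered version by $c_i|t|\ge|t|$, so the median of $M(Z_1,\dots,Z_N)$ is at least $|t|$. The case $t>0$ is symmetric. This applies to $\probit$ and to the median of an odd number of forecasts.

\subsection{A Sharp Lower Bound}
In the centered model, formula (\ref{sheppard}) survives as an inequality for every regular aggregator.

\begin{proposition}\label{sharpThm}
Let $t=0$ and $0<\delta_i<\delta^*$ for all $i$, and put $r_*=\min_{i,j}\Corr(Z_i,Z-Z_j)>0$. Then every regular aggregator satisfies
\begin{align*}
\P\{\Ext(q)\}\ \ge\ \frac12+\frac{\arcsin r_*}{\pi}.
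\end{align*}
If $\delta_i=\delta$ for all $i$, then whatever the overlaps, this bound equals
\begin{align}
\frac12+\frac1\pi\arctan\left\{\left(1-\sqrt{\frac{1-\delta^*}{1-\delta}}\right)\sqrt{\frac{\delta}{\delta^*-\delta}}\right\}. \label{equal}
\end{align}
In that case it is the exact minimum of $\P\{\Ext(q)\}$ over regular aggregators, and the exact infimum of $\P\{\Ext(\pb)\}$ over the weights.
\end{proposition}

The value (\ref{equal}) is the probability that a single forecast needs extremizing. No regular way of combining equally informed forecasters can reduce it. For instance, if $\delta=0.5$ and $\delta^*=0.9$, then the mean and the median each need extremizing more than $67\%$ of the time, for any number of forecasters and any pattern of overlap. The value tends to $1/2$ as $\delta\uparrow\delta^*$.

\subsection{The Average Log-Odds}
The aggregator $\plog$ is not regular. If two equally weighted probit scores are $x$ and $-x$ with $x$ large, a small common shift moves the probit score of $\plog$ by a large multiple of that shift. This amplification is what caused the failure in Example~\ref{exLink}, so a different argument is needed.

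The gap between $\plog$ and $\probit$ is controlled by the disagreement $\sum_i w_i(Z_i-U)^2$ among the forecasters. But disagreement also calls for extremizing, because its mean is at most $\Cov(U,D)$. The next proposition shows that the second effect always outweighs the first.

\begin{proposition}\label{logThm}
Let $t=0$, let the information structure be nontrivial, and let $r>0$ be as in (\ref{UD}). Then
\begin{align*}
\P\{\Ext(\plog)\}\ \ge\ \frac12+\frac{r}{100}.
\end{align*}
\end{proposition}

The constant $1/100$ is not optimized. The linear order in $r$ is correct, since $\P\{\Ext(\plog)\}$ and (\ref{sheppard}) have the same limit as the weight concentrates on one forecaster with $0<\delta_i<\delta^*$.

\section{NON-GAUSSIAN INFORMATION}\label{beyond}
For $\pb$ and the oracle, symmetry can take the place of normality. Let $Y_1,\dots,Y_k$ be independent pieces of information, each symmetric about zero. They may be discrete or heavy-tailed, and they need not have the same law. Let $Y_0$ be an independent residual that nobody observes, with a positive, symmetric, log-concave density. Put $A=\{Y_0+Y_1+\dots+Y_k>t\}$. Forecaster $i$ reports $p_i=\P(A\mid Y_l:l\in I_i)$ for some $I_i\subseteq\{1,\dots,k\}$, and the oracle reports $p^*=\P(A\mid Y_1,\dots,Y_k)$.

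\begin{proposition}\label{harrisThm}
For all $t$, all sets $I_i$, and all weights,
\begin{align*}
\P\{(\pb-1/2)(p^*-\pb)>0\}\ \ge\ \P\{(\pb-1/2)(p^*-\pb)<0\}.
\end{align*}
\end{proposition}

Thus a small extremizing step is at least as likely to improve the average probability as to harm it.

\section{SUMMARY AND DISCUSSION}\label{discussion}
In the centered Gaussian model, each of the three standard averages needs extremizing more often than not, unless all forecasts coincide (Theorem~\ref{main}). This holds against the revealed aggregator as well as the oracle, so the conclusion does not rely on information that the reports leave hidden. For the average probability the explanation is a correlation inequality: favorable evidence raises the benchmark's probit score at least as fast as the average's. That explanation extends to every prior (Proposition~\ref{regularThm}) and to non-Gaussian information (Proposition~\ref{harrisThm}).

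Three questions are not resolved here. First, our proof for $\plog$ requires $t=0$. Second, for $t\ne0$ we have not shown that the prior is an admissible pivot for $\pb$. By Proposition~\ref{regularThm}, it would suffice to show that the mean of $\pb$ always lies between $1/2$ and its median. Third, we do not know the best lower bound over regular aggregators when the $\delta_i$ differ.

\appendix
\section{APPENDIX: PROOFS}
Throughout, $\varphi$ is the standard normal density and $\zeta$ is a standard normal variable. We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$.

\subsection{Regularity of the Average Probability}
\begin{lemma}\label{shift}
Let $F$ be a distribution function with a positive log-concave density. For any real random variable $\Xi$ and any $a>0$,
\begin{align*}
0<F^{-1}\{\E F(\Xi+a)\}-F^{-1}\{\E F(\Xi)\}\le a.
\end{align*}
\end{lemma}
\begin{proof}
The first inequality holds because $F$ is strictly increasing. The map $p\mapsto F\{F^{-1}(p)+a\}$ has derivative $F'(x+a)/F'(x)$ at $p=F(x)$. This is nonincreasing by log-concavity, so the map is concave. Jensen's inequality gives $\E F(\Xi+a)\le F[F^{-1}\{\E F(\Xi)\}+a]$.
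\end{proof}
Taking $F=\Phi$, and $\Xi=x_i$ with probability $w_i$, gives condition (iii) for $\pb$. Conditions (i) and (ii) are clear.

\subsection{Proof of Proposition \ref{regularThm}}\label{pfRegular}
By symmetry assume $t\le0$. Write $Z_j=\langle\bv_j,G\rangle-c_jt$ and $Z=\langle\be,G\rangle-ct$, where $G$ is a standard Gaussian vector in some $\R^k$. Regard
\begin{align*}
f=M(Z_1,\dots,Z_N)\qquad\text{and}\qquad h=Z-f
\end{align*}
as functions on $\R^k$. Put $K=\{f>\Phi^{-1}(q_0)\}$ and $H=\{h>0\}$.

\medskip\noindent\emph{Step 1: gradients.}
Conditions (ii) and (iii) give
\begin{align}
M(x+y)\le M(x)+\max(0,y_1,\dots,y_N). \label{lip}
\end{align}
So $f$ is Lipschitz. Wherever it is differentiable, its derivative in any direction $x$ is at most $\max(0,\max_j\langle\bv_j,x\rangle)$, which is the support function of $\conv\{0,\bv_1,\dots,\bv_N\}$. Hence almost everywhere
\begin{align}
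\nabla f\in\conv\{0,\bv_1,\dots,\bv_N\},\qquad \nabla h\in\conv\{\be,\be-\bv_1,\dots,\be-\bv_N\}. \label{cones}
\end{align}
By (\ref{key}) and $\langle\bv_i,\be\rangle=c_ic\delta_i\ge0$, we obtain $\langle\nabla f(x),\nabla h(x')\rangle\ge0$ for almost all $x$ and $x'$.

\medskip\noindent\emph{Step 2: strict monotonicity.}
Moving in direction $\be$ strictly increases each $Z_j$ with $\delta_j>0$ and fixes the others. Under either alternative of the proposition, $f$ is therefore strictly increasing in direction $\be$.

Next, suppose that $Z$ increases by $a>0$ while each $Z_j$ changes by $y_j\le a$, with $y_j<a$ whenever $\delta_j<\delta^*$. Then $h$ strictly increases. Under the first alternative this is because $M(x+y)<M(x+a\one)\le M(x)+a$, and under the second it follows from (\ref{lip}). By (\ref{key}), this observation applies to a move in direction $\bv_i$ whenever $\delta_i>0$. It also applies to a decrease of $t$.

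Far enough along any line in such a direction $\bv_i$, we have $Z_j<Z$ whenever $\delta_j<\delta^*$, while $Z_j=Z$ for the other $j$. Hence $h>0$ there. Likewise $h<0$ at the other end. So on each of these lines $h$ is strictly increasing and changes sign.

In particular, $f(G)$ and $h(G)$ have no atoms, and therefore
\begin{align}
\P\{\Ext(q;q_0)\}=\frac12+2\Cov(\one_K,\one_H)+2\left\{\P(K)-\frac12\right\}\left\{\P(H)-\frac12\right\}. \label{decomp}
\end{align}

\noindent\emph{Step 3: the marginals.}
Let $f_0$ and $h_0$ be the versions of $f$ and $h$ for $t=0$. Both are odd. The median of $f(G)$ is unique because its support is an interval, and it is nonnegative because $f\ge f_0$. The assumption on $q_0$ thus gives $\P(K)\ge1/2$. Similarly, $h\ge h_0$ gives $\P(H)\ge1/2$. If $t<0$, then $h_0<0<h$ on an open set next to a zero of $h_0$, so $\P(H)>1/2$.

If $\P(K)=1$, then necessarily $t<0$, and (\ref{decomp}) equals $\P(H)>1/2$. It remains to show that the covariance in (\ref{decomp}) is positive when $\P(K)<1$.

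\medskip\noindent\emph{Step 4: the covariance.}
Let $G'$ be an independent copy of $G$, and let $G_u=uG+\sqrt{1-u^2}\,G'$. The Gaussian covariance identity (see, e.g., \citealt{houdre}) states that for Lipschitz functions $f_1$ and $f_2$,
\begin{align}
\Cov\{f_1(G),f_2(G)\}=\int_0^1\E\langle\nabla f_1(G),\nabla f_2(G_u)\rangle\,du. \label{covid}
\end{align}
Take $f_1$ and $f_2$ to be bounded, nondecreasing, Lipschitz functions of $f$ and of $h$ that approximate $\one_K$ and $\one_H$. By Step 1 the inner product is nonnegative. For $u\le1/2$, the density of $(G,G_u)$ at $(x,x')$ is at least $(2\pi)^{-k}e^{-|x|^2-|x'|^2}$. Let $G^\circ\sim\mathcal N(0,I/2)$. Then (\ref{covid}) is at least a positive constant, depending only on $k$, times
\begin{align*}
\langle\E\nabla f_1(G^\circ),\E\nabla f_2(G^\circ)\rangle=4\,\langle\E\{G^\circ f_1(G^\circ)\},\E\{G^\circ f_2(G^\circ)\}\rangle,
\end{align*}
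where we integrated by parts. In the limit, $\Cov(\one_K,\one_H)$ is at least a positive multiple of $\langle m_K,m_H\rangle$, where $m_K=\E\{G^\circ\one_K(G^\circ)\}$ and $m_H=\E\{G^\circ\one_H(G^\circ)\}$.

By (\ref{cones}), $m_K$ is a limit of nonnegative combinations of the $\bv_i$, and hence is itself such a combination. Each line parallel to $\be$ meets $K$ in the empty set, the whole line, or an upper half-line. The last case occurs for an open set of lines, because $f$ attains the value $\Phi^{-1}(q_0)$. Thus $\langle\be,m_K\rangle>0$, and $m_K\ne0$. In the same way, Step 2 gives $\langle\bv_i,m_H\rangle>0$ for every nonzero $\bv_i$. Therefore $\langle m_K,m_H\rangle>0$. \qed

\subsection{Proof of Proposition \ref{sharpThm}}
Keep the notation of Section~\ref{pfRegular}. Now $f$ and $h$ are odd. By definition $\langle\bv_i,\be-\bv_j\rangle\ge r_*|\bv_i||\be-\bv_j|$. By the triangle inequality, this bound passes to nonnegative combinations in each argument. Since $\be=\bv_i+(\be-\bv_i)$, we also have $\langle\bv_i,\be\rangle\ge r_*|\bv_i||\be|$. So (\ref{cones}) gives
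\begin{align}
\langle\nabla f(x),\nabla h(x')\rangle\ge r_*|\nabla f(x)|\,|\nabla h(x')| \label{angle}
\end{align}
for almost all $x$ and $x'$. Fix $u\in(0,1)$ and consider the odd Lipschitz map
\begin{align*}
\Psi:\R^{2k}\to\R^2,\qquad \Psi(x,x')=\left(f(x),\,h(ux+\sqrt{1-u^2}\,x')\right).
\end{align*}
Its Jacobian is $J=\{|\nabla f|^2|\nabla h|^2-u^2\langle\nabla f,\nabla h\rangle^2\}^{1/2}$, with the gradients evaluated at the two arguments shown. By (\ref{angle}),
\begin{align}
\langle\nabla f,\nabla h\rangle\ge\frac{r_*}{\sqrt{1-u^2r_*^2}}\,J. \label{jac}
\end{align}
Evaluate $\Psi$ and $J$ at $(G,G')$. We claim that
\begin{align}
\liminf_{\ee\to0}\ \ee^{-2}\,\E(J;\,|\Psi|_\infty<\ee)\ge\frac2\pi. \label{waist}
\end{align}

To prove this, let $W$ be a $2k\times3$ matrix of independent standard normals, and define $\Psi_W(\omega)=\Psi(W\omega)$ on the unit sphere of $\R^3$. For fixed $\omega$, the images under $W$ of $\omega$ and of two orthonormal tangent vectors are independent standard Gaussian vectors. The absolute determinant of a $2\times2$ standard Gaussian matrix has mean one. So, given $W\omega$, the Jacobian of $\Psi_W$ at $\omega$ has mean $J(W\omega)$. The area formula yields
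\begin{align}
4\pi\,\E(J;\,|\Psi|_\infty<\ee)=\E\int_{(-\ee,\ee)^2}\#\Psi_W^{-1}(y)\,dy. \label{area}
\end{align}

Almost surely $\Psi_W$ has no zero on the equator. Indeed, by (\ref{key}) and (\ref{cones}), $h$ increases at a uniformly positive rate in direction $\bv_1$. Hence $\P\{|h(G_u)|<\ee\mid G\}=O(\ee)$ uniformly in $G$. As $f(G)$ has no atoms, $\P(|\Psi|_\infty<\ee)=o(\ee)$. If the norm of $W$ is below a fixed bound, a zero on the equator forces $|\Psi_W|_\infty=O(1/m)$ at one of $m$ equally spaced points. This has probability $m\cdot o(1/m)\to0$.

An odd continuous map from the circle to $\R^2\setminus\{0\}$ has odd winding number. So almost surely the image of the equator winds around every $y$ close enough to zero, and each such $y$ has a preimage in both open hemispheres. For small $\ee$ the integral in (\ref{area}) is then at least $8\ee^2$. Fatou's lemma gives (\ref{waist}).

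Now apply (\ref{covid}) to $\eta(f/\ee)$ and $\eta(h/\ee)$, where $\eta(x)=\max\{-1,\min(1,x)\}$. Both have mean zero. Letting $\ee\to0$ and using (\ref{jac}), (\ref{waist}), and Fatou's lemma once more,
\begin{align*}
2\,\P\{\Ext(q)\}-1=\E\{\sgn f(G)\sgn h(G)\}\ge\frac2\pi\int_0^1\frac{r_*\,du}{\sqrt{1-u^2r_*^2}}=\frac2\pi\arcsin r_*.
\end{align*}

Finally, let $\delta_i=\delta$ for all $i$. The variances of $Z_i$ and $Z-Z_j$ then do not depend on $i$ or $j$, and the covariance in (\ref{key}) is smallest when $i=j$. So $r_*=\Corr(Z_1,Z-Z_1)$. The two terms in $Z-Z_1=(c-c_1)X_1+c(X^*-X_1)$ are independent, which gives (\ref{equal}). By Sheppard's formula the regular aggregator $q=p_1$ attains the bound, and $\pb\to p_1$ as $w_1\to1$. \qed

\subsection{Lemmas for the Average Log-Odds}
Let $\ell(x)=\log\{\Phi(x)/\Phi(-x)\}$, so that the log-odds of $\plog$ are $\sum_jw_j\ell(Z_j)$. Put $\ell_0=\ell'(0)=4\varphi(0)=\sqrt{8/\pi}$.

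\begin{lemma}\label{link}
The function $\ell$ is odd, and it is convex on $[0,\infty)$. For all $x$,
\begin{align*}
|\ell''(x)|\le1,\qquad \ell'(x)\ge\max(\ell_0,|x|),\qquad \ell(x)\ge\ell_0(x-x_-^3/15).
\end{align*}
\end{lemma}
\begin{proof}
We have $\ell'(x)=\varphi(x)/\{\Phi(x)\Phi(-x)\}=\lambda(x)+\lambda(-x)$, where $\lambda(x)=\varphi(x)/\Phi(-x)>x_+$. \citet{sampford} proved that $0<\lambda'<1$ and $\lambda''>0$. So $\ell'$ is even and convex, and all claims but the last follow.

For the last claim it suffices to show that $\ell'(x)\le\ell_0(1+x^2/5)$. The inequality $4\Phi(x)\Phi(-x)\ge e^{-2x^2/\pi}$ of \citet{polya} gives $\ell'(x)\le\ell_0e^{(2/\pi-1/2)x^2}$. The exponential is convex in $x^2$ and is less than $1.8$ at $x^2=4$, which proves the bound for $|x|\le2$. For $x\ge2$ the function $\ell_0(1+x^2/5)$ has derivative greater than one, so the bound persists.
\end{proof}

The next lemma compares a convex perturbation of a Gaussian variable with that variable. For $v=0$ it reduces to the inequality of \citet{kwapien} that the median of a convex function is at most its mean.

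\begin{lemma}\label{convex}
Let $L$ be a linear function and $C\ge0$ a convex function of a centered Gaussian vector, with $\Var L=\sigma^2$ and $\E C\le m$. If $|v|<\ell_0$ and $(d-\sigma v)(1-|v|/\ell_0)>m$, then $\P(d+L>C)\ge\Phi(v)$.
\end{lemma}
\begin{proof}
Let $Q(x)$ be the quantile of $C-L$ at level $\Phi(x)$, so that $Q(\zeta)$ has the law of $C-L$. Ehrhard's inequality states that, for a Gaussian measure $\gamma$, the functional $\Phi^{-1}\circ\gamma$ is concave under Minkowski combinations of convex sets \citep{ehrhard}. Applied to the sublevel sets of $C-L$, it shows that $Q$ is convex. Since $C\ge0$, the convex function $Q(x)-\sigma x$ is nonnegative. Its mean at $x=\zeta$ is $\E C$.

Choose an event $E$ with $\E(\zeta\mid E)=v$ as follows. For $v=0$, take the whole space. Otherwise, take $E=\{\zeta\sgn v>-a\}$, where $\varphi(a)/\Phi(a)=|v|$. Since $\ell'(a)\ge\ell_0$, we have $\P(E)=\Phi(a)\ge1-|v|/\ell_0$. Jensen's inequality on $E$ gives
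\begin{align*}
m\ge\E\{Q(\zeta)-\sigma\zeta;\,E\}\ge(1-|v|/\ell_0)\{Q(v)-\sigma v\}.
\end{align*}
Hence $Q(v)<d$, and $\P(C-L<d)\ge\Phi(v)$.
\end{proof}

For the last lemma let $t=0$ and let the structure be nontrivial. Bars denote averages with the weights $w_j$. Define
\begin{align*}
V=\Var Z=c^2-1,\qquad b_j=c_j/c\in[1/c,1],\qquad a_j=b_j\delta_j/\delta^*\in[0,b_j].
\end{align*}
Then $Z_j=a_jZ+\xi_j$, where the vector $(\xi_j)$ is independent of $Z$. We have $\Var Z_j=c_j^2-1=Va_jb_j$, from which
\begin{align}
\begin{split}
\Var(Z_j-b_jZ)&=Vb_j(b_j-a_j)=1-b_j^2,\\
\sigma_j^2:=\Var\xi_j&=Va_j(b_j-a_j)=a_j(1-b_j^2)/b_j.
\end{split}\label{vars}
\end{align}
Let $s^2=\Var U$ and $\Gamma=\Cov(U,D)=V\bar a-s^2>0$. The disagreement $\Delta=\sum_jw_j(Z_j-U)^2$ has conditional mean
\begin{align*}
\E(\Delta\mid U)=R_0+R_1U^2/s^2,
\end{align*}
where $R_0=\sum_jw_j\Var(Z_j\mid U)$ and $R_1\ge0$ are constants. Since $\E\Delta=V\sum_jw_ja_jb_j-s^2$,
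\begin{align}
\Gamma=R_0+R_1+\Gamma_0,\qquad\text{where }\ \Gamma_0=V\sum_jw_ja_j(1-b_j)\ge0. \label{budget}
\end{align}

\begin{lemma}\label{moments}
The following inequalities hold:
\begin{align*}
\text{\rm(a)}\ \ R_1+sR_0\le\Gamma;\qquad \text{\rm(b)}\ \ \sqrt2\,sR_0\le\Gamma;\qquad \text{\rm(c)}\ \ \sum_jw_j\sigma_j^3\le s\min(1/2,r).
\end{align*}
\end{lemma}
\begin{proof}
Give $\R^N$ the inner product $\langle x,y\rangle=\sum_jw_jx_jy_j$. For vectors $x$ and $k$ with $\bar k>0$, let $x'=x-(\bar x/\bar k)k$. This is orthogonal to $\one$, so $\langle x',k\rangle^2\le\|x'\|^2(\|k\|^2-\bar k^2)$. Also $\|x\|^2\ge\|x'\|^2-\langle x',k\rangle^2/\|k\|^2$, because the right side is the squared distance from $x'$ to the span of $k$. Together these give $\|x'\|^2\le\|k\|^2\|x\|^2/\bar k^2$. Taking $x_j=Z_j-k_jZ$, we obtain
\begin{align}
R_0\le\sum_jw_j\E(Z_j-k_jU/\bar k)^2\le\frac{\|k\|^2}{\bar k^2}\sum_jw_j\Var(Z_j-k_jZ). \label{oblique}
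\end{align}

(a) With $k=a$, (\ref{oblique}) gives $\bar aR_0\le\sum_jw_j\sigma_j^2$. By (\ref{vars}) and $1/b_j\le c$,
\begin{align}
(c-1)\sigma_j^2\le Va_j(1-b_j). \label{sig}
\end{align}
Hence $\Gamma_0\ge(c-1)\bar aR_0$. Adding $\sigma_j^2=Va_j(b_j-a_j)$ to (\ref{sig}) gives $c\sigma_j^2\le Va_j(1-a_j)$, and so $\sigma_j^2\le2(c-1)a_j(1-a_j)$. Therefore
\begin{align*}
s^2\le V\bar a^2+\sum_jw_j\sigma_j^2\le(c^2-1)\bar a^2+2(c-1)\bar a(1-\bar a)=\{1+(c-1)\bar a\}^2-1.
\end{align*}
It follows that $R_0+\Gamma_0\ge\{1+(c-1)\bar a\}R_0\ge sR_0$. Now use (\ref{budget}).

(b) Put $\beta=1/\bar b-1$. Since $\bar b^2\le\|b\|^2\le\bar b$, (\ref{oblique}) with $k=b$ gives $R_0\le(1-\bar b^2)/\bar b\le2\beta$. Moreover,
\begin{align*}
R_0\le\sum_j\frac{w_j}{b_j}\,\E(Z_j-b_jU/\bar b)^2=V\bar a-s^2/\bar b=\Gamma-\beta s^2.
\end{align*}
Thus $\Gamma\ge R_0(1+s^2/2)\ge\sqrt2\,sR_0$.

(c) By (\ref{vars}), $\sigma_j\le\sqrt V\,b_j/2$, and hence
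\begin{align*}
\sigma_j^3\le\sqrt V\,a_j(1-b_j^2)/2\le\sqrt V\,a_j\min(1/2,\,1-b_j).
\end{align*}
The weighted sum is at most $\sqrt V\,\bar a/2\le s/2$. It is also at most $\Gamma_0/\sqrt V\le\Gamma/\sqrt V\le rs$, because $\Var D=V-s^2-2\Gamma\le V$.
\end{proof}

\subsection{Proof of Proposition \ref{logThm}}
\emph{Step 1: reduction to two convex perturbations.}
Define
\begin{align*}
C=\frac{\Delta}{2\ell'(U)},\qquad C'=\frac1{15}\sum_jw_j(\xi_j)_-^3 .
\end{align*}
Suppose that $U>0$ and $D>C$. Then $Z>U>0$. Taylor's theorem and Lemma~\ref{link} give
\begin{align*}
\sum_jw_j\ell(Z_j)\le\ell(U)+\Delta/2<\ell(U)+\ell'(U)D\le\ell(Z),
\end{align*}
and also
\begin{align*}
\sum_jw_j\ell(Z_j)\ge\sum_jw_j\{\ell_0a_jZ+\ell(\xi_j)\}\ge\ell_0(U-C').
\end{align*}
So $1/2<\plog<p^*$, unless $U\le C'$. Since the model is symmetric under a change of sign,
\begin{align}
\P\{\Ext(\plog)\}\ge2\,\P(U>0,\,D>C)-2\,\P(0<U\le C'). \label{two}
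\end{align}

\noindent\emph{Step 2: the second term.}
We have $\E\zeta_-^3=\sqrt{2/\pi}$. So Lemma~\ref{moments}(c) gives $\E C'\le s\mu$, where $\mu=0.0532\min(1/2,r)\le0.0266$. Lemma~\ref{convex} applies to $L=U$ and $C'$ with $d=0$ and $v=-1.02\mu$, because $1.02(1-1.02\mu/\ell_0)>1$. Thus $\P(U>C')\ge\Phi(-1.02\mu)$, and
\begin{align}
2\,\P(0<U\le C')\le2.04\,\varphi(0)\mu\le0.044\min(1/2,r). \label{signloss}
\end{align}

\noindent\emph{Step 3: conditioning on the probit average.}
For $n>0$ let $P(n)=\P(D>C\mid U=sn)$. The first term of (\ref{two}) is $\E P(|\zeta|)$. Put
\begin{align*}
g=\frac\Gamma s,\qquad T=\frac r{\sqrt{1-r^2}}\in(0,\infty],\qquad y=\frac{sR_0}{2\ell_0\Gamma},\qquad\theta=\frac12-\ell_0y.
\end{align*}
Lemma~\ref{moments}(b) gives $0\le y\le\sqrt\pi/8<0.2216$, so that $0<\theta\le1/2$. Lemma~\ref{moments}(a) gives $R_1/(2\Gamma)\le\theta$.

Given $U=sn$, we have $D=gn+L$, where $L$ is linear in the Gaussian residuals and has standard deviation $g/T$. Furthermore, $C$ is a nonnegative convex function of these residuals. As $\ell'(sn)\ge\max(\ell_0,sn)$, its conditional mean is at most
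\begin{align*}
\frac{R_1n}{2s}+\frac{R_0}{2\ell_0}\le g(\theta n+y).
\end{align*}
By Lemma~\ref{convex}, $P(n)\ge\Phi(v)$ whenever $|v|<\ell_0$ and
\begin{align}
(n-v/T)(1-|v|/\ell_0)>\theta n+y. \label{crit}
\end{align}
The information structure now enters only through the two numbers $y$ and $T$.

Let $n_0=y/(1-\theta)$ and $\psi=\Phi-1/2$. First consider $0<n\le n_0$. If $T<1.8$, then $v=-2yT$ has $|v|<\ell_0/2$ and hence satisfies (\ref{crit}). This gives $P(n)\ge1/2-2\varphi(0)yT\ge1/2-T/3.6$. If $T\ge1.8$, we use only $P(n)\ge0$.

For $n>n_0$, let $v(n,T)\in(0,\ell_0)$ be the value at which (\ref{crit}) becomes an equality. All smaller $v\ge0$ satisfy (\ref{crit}), so $P(n)\ge1/2+\psi\{v(n,T)\}$. Combining these bounds with (\ref{two}), (\ref{signloss}), and $r\le T$, we get
\begin{align*}
\P\{\Ext(\plog)\}-1/2\ \ge\ J_+(T)-J_-(T),
\end{align*}
where
\begin{align*}
J_+(T)&=\E\left[\psi\{v(|\zeta|,T)\};\,|\zeta|>n_0\right],\\
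J_-(T)&=\psi(n_0)\min(1,T/1.8)+0.044\min(1/2,T).
\end{align*}

\noindent\emph{Step 4: reduction to two values of $T$.}
For finite $T$, solving the equality in (\ref{crit}) for $T$ and for $n$ gives
\begin{align}
T=\frac{v}{n-(\theta n+y)/(1-v/\ell_0)},\qquad n=\frac vT+\frac{y+\theta v/T}{1-\theta-v/\ell_0}. \label{inverse}
\end{align}
Both expressions are increasing and convex in $v\ge0$ as long as their denominators are positive. Hence $v(n,T)$ is increasing and concave in each argument separately, and so is $\psi\{v(n,T)\}$.

It follows that $J_+$ is nonnegative, nondecreasing, and concave. The function $J_-$ vanishes at zero, is linear on $[0,0.5]$ and on $[0.5,1.8]$, and is constant afterwards. It therefore suffices to show that $J_+-J_-\ge0.01$ at $T=0.5$ and at $T=1.8$. This implies $J_+(T)-J_-(T)\ge0.01\min(1,2T)\ge r/100$ for all $T\in(0,\infty]$.

\medskip\noindent\emph{Step 5: the two values.}
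Write the second expression in (\ref{inverse}) as
\begin{align*}
n(v)=\frac{y+(1-v/\ell_0)v/T}{1/2+\ell_0y-v/\ell_0}.
\end{align*}
Each row of Table~\ref{tab} lists levels $v_1<v_2$ and numbers $\nu_0<\nu_1<\nu_2$. With $v_0=0$, they satisfy $n(v_i)\le\nu_i$ on the stated range of $y$. This needs checking only at the two ends of the range, because $n(v_i)$ is a ratio of affine functions of $y$ with positive denominator. In particular $n_0=n(0)\le\nu_0$, which gives the stated bound on $J_-$.

By concavity and monotonicity, on $[\nu_0,\infty)$ the function $n\mapsto\psi\{v(n,T)\}$ lies above the polygonal line through the points $(\nu_i,\psi(v_i))$, continued as a constant after $\nu_2$. With $I(a)=\E(|\zeta|-a)_+=2\{\varphi(a)-a\Phi(-a)\}$, we conclude that
\begin{align}
J_+(T)\ge\sum_{i=1}^2\frac{\psi(v_i)-\psi(v_{i-1})}{\nu_i-\nu_{i-1}}\,\{I(\nu_{i-1})-I(\nu_i)\}. \label{polygon}
\end{align}
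The table reports (\ref{polygon}) rounded down and the bound on $J_-$ rounded up. In every row the difference is at least $0.01$. \qed

\begin{table}[ht]
\centering
\caption{Bounds Used in Step 5.}\label{tab}
\begin{tabular}{ccccccc}
\hline\hline
$T$ & Range of $y$ & $\nu_0$ & $(\nu_1,v_1)$ & $(\nu_2,v_2)$ & $J_+\ge$ & $J_-\le$\\
\hline
0.5 & $[0,\,0.14]$      & 0.20 & $(0.94,\,0.2)$ & $(2.41,\,0.4)$ & 0.055 & 0.045\\
0.5 & $[0.14,\,0.2216]$ & 0.26 & $(0.82,\,0.2)$ & $(1.57,\,0.4)$ & 0.065 & 0.051\\
1.8 & $[0,\,0.14]$      & 0.20 & $(0.67,\,0.4)$ & $(1.68,\,0.6)$ & 0.121 & 0.102\\
1.8 & $[0.14,\,0.2216]$ & 0.26 & $(0.65,\,0.4)$ & $(1.63,\,0.8)$ & 0.137 & 0.125\\
\hline
\end{tabular}
\end{table}

\subsection{Proof of Proposition \ref{harrisThm}}
Let $F$ be the distribution function of $Y_0$. By symmetry of $Y_0$, we have $F^{-1}(p^*)=\sum_{l=1}^kY_l-t$. Given $(Y_1,\dots,Y_k)=(y_1,\dots,y_k)$, the average is $\pb=\E F(\Xi)$, where
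\begin{align*}
\Xi=\sum_{l\in I_\iota}y_l+\sum_{l\notin I_\iota}Y_l'-t.
\end{align*}
Here $\iota$ is a random index equal to $i$ with probability $w_i$, and $(Y_1',\dots,Y_k')$ is an independent copy of $(Y_1,\dots,Y_k)$.

Increasing one $y_l$ by $a>0$, or decreasing $t$ by $a$, raises $F^{-1}(p^*)$ by $a$ and raises $\Xi$ by either $0$ or $a$. By Lemma~\ref{shift}, it raises $F^{-1}(\pb)$ by an amount in $[0,a]$. So $S_1=\sgn(\pb-1/2)$ and $S_2=\sgn(p^*-\pb)$ are nondecreasing in each $y_l$ and nonincreasing in $t$. For $t=0$ both are odd and have mean zero. Hence $\E S_1\,\E S_2\ge0$ for every $t$. By the inequality of \citet{harris}, bounded nondecreasing functions of independent variables have nonnegative covariance. Therefore $\E(S_1S_2)\ge0$, which is the claim. \qed

\end{document}
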